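# Large Fock states from Kerr interaction and displacement: five iterations suffice, and the loss error need not grow with photon number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generation of the Fock state $|N\rangle$ from a coherent state by alternating Kerr evolution and displacement. We prove that five iterations give a fidelity arbitrarily close to unity for every $N$, and indeed for every pure target state. This requires very large field amplitudes. We therefore also consider a cavity with Kerr strength $\mathcal K$ and decay rate $\gamma$ that holds at most about $6N$ photons. For large $N$, a second pulse sequence prepares $|N\rangle$ in a time $O(\ln N/\mathcal KN)$ with infidelity at most $\epsilon+(\gamma/\mathcal K)\ln2$, for any fixed $\epsilon>0$. We show that the time and the loss error both have the optimal order among protocols that use $O(N)$ photons.

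## I. Introduction

States of definite photon number are a basic resource in quantum metrology and in bosonic information processing. Large ones are hard to prepare. Control sequences usually lengthen with $N$, while the lifetime of $|N\rangle$ falls as $1/N$. A scalable method must therefore limit both the number of operations and the exposure to loss.

With an auxiliary qubit that supplies number-selective phases, amplitude amplification prepares $|N\rangle$ in $O(N^{1/4})$ steps [1,2]. A Kerr medium needs no such qubit, since Kerr evolution followed by a displacement already narrows the photon distribution [3]. Meher, Pathak and Sivakumar [4] iterated this pair of operations. With three numerically optimized iterations they found fidelities of about 0.95 up to $N=20$, and they report fidelities above 0.9 for $\gamma/\mathcal K$ up to about $10^{-3}$. Li *et al.* [5] treated each iteration as a lens in Fock space, with duration of order $N^{-1/2}/\mathcal K$. Their three-lens fidelities are 0.73 at $N=10^4$ and 0.62 at $N=10^5$. For each number of lenses they studied, the fidelity decays as a power of $N$.

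Kerr and Gaussian gates are known to be universal [6], and a recent synthesis uses a number of gates polynomial in the photon cutoff and the inverse error [7]. Lingenfelter *et al.* [8] found a photon blockade in a displaced frame. Yuan *et al.* [9] used it to obtain arbitrarily fast universal control with linear drives, provided the displacements are unbounded.

In this work, we prove three results for the model of Ref. [4]. First, the number of iterations need not depend on the target or on the accuracy: five are enough. Second, with only $O(N)$ photons, near-unit fidelity can be reached in a time $O(\ln N/\mathcal KN)$, with a loss error independent of $N$. Third, neither of these last two scalings can be improved. The first two results use different pulse sequences. All the results are analytical, and the proofs are given in the appendices.

## II. Generation of Fock states in five iterations

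Let $n=a^\dagger a$, $U(\chi)=e^{-i\chi a^{\dagger2}a^2}$ and $D(\beta)=e^{\beta a^\dagger-\beta^*a}$. The state after $M$ iterations is

$$|\Psi^{(M)}\rangle=D(\beta_M)U(\chi_M)\cdots D(\beta_1)U(\chi_1)|\alpha\rangle. \tag{1}$$

We allow $\alpha$ and the $\beta_k$ to be arbitrary complex numbers. Rotations $R(\theta)=e^{i\theta n}$ may then be inserted freely. They commute with Kerr evolution and with photon loss, and $R(\theta)D(\beta)=D(\beta e^{i\theta})R(\theta)$. Moving them onto the initial state changes only the phases of $\alpha$ and the $\beta_k$.

**Theorem 1.** *For every pure state $|\psi\rangle$ and every $\epsilon>0$, there are $\alpha,\beta_1,\dots,\beta_5$ and $\chi_1,\dots,\chi_5>0$ with $\sum_k\chi_k<\epsilon$ such that $|\langle\psi|\Psi^{(5)}\rangle|^2>1-\epsilon$. In particular, this holds for every Fock state.*

The idea is to let the mode supply its own ancilla. For an odd prime $q$, the gate $U(\pi/q)$ splits a wave packet of large amplitude $A$ into $q$ copies on a circle [10]. The label of the copy behaves as a $q$-level system, on which $U(\pi/q)$ acts essentially as a Fourier transform.

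A displacement gives each copy a different phase. These phases obey only one rational relation. By Kronecker's theorem, an adjustment of a single pulse by $O(1/A)$ can therefore set all the relative phases at once. A displacement also moves the copies in different directions relative to the circle, which couples the label to the shape of the packet. Table I shows how these effects are combined.

| Step | Kerr evolution | Displacement |
|---|---|---|
| 1 | Squeezes the packet and splits it into $q$ copies | Writes a phase pattern on the label |
| 2 | Gives the label the modulus of the target wave function | Corrects the phases and couples label to packet |
| 3 | Fourier transforms the label | Completes the transfer and writes a phase pattern |
| 4 | Gives all copies equal weight | Aligns their phases |
| 5 | Merges the copies | Returns the packet to the origin |

*Table I. The five iterations. Every $\chi_k$ equals $\pi/q$, apart from a small addition to $\chi_1$.*

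Some ingredients have precedents. Shaping an amplitude by a phase pattern is Bryngdahl's geometrical transformation [11], and related ideas appear in quantum control [12]. The transfer is a coherent form of one-bit teleportation [13]. Kronecker's theorem has been used to build universal neural networks of fixed size [14]. The proof of Theorem 1 is in Appendix A.

## III. Experimental feasibility

The proof of Theorem 1 gives no useful bound on $A$, and its intermediate states are large cat states that are very sensitive to loss. We now restrict the photon number and include dissipation.

As in Ref. [4], the pulses are instantaneous, and between them

$$\dot\rho=-i\mathcal K[a^{\dagger2}a^2,\rho]+\gamma\mathcal D[a]\rho,\qquad \mathcal D[c]\rho=c\rho c^\dagger-\tfrac12\{c^\dagger c,\rho\}. \tag{2}$$

A protocol starts from a coherent state and has duration $T=\sum_k\chi_k/\mathcal K$. Its fidelity is $F=\langle N|\rho(T)|N\rangle$.

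**Theorem 2.** *For every $\epsilon>0$ there are constants $C$ and $N_0$ such that, for all $N\ge N_0$ and $0\le\gamma\le\mathcal K$, some protocol with at most $CN^2\ln^3N$ pulses achieves*

$$T\le \frac{C\ln N}{\mathcal KN},\qquad 1-F\le\epsilon+\frac{\gamma}{\mathcal K}\ln2. \tag{3}$$

*At every instant, the probability of finding more than $6N$ photons is also at most $\epsilon+(\gamma/\mathcal K)\ln 2$.*

For example, $F>0.9$ is attainable at $\gamma/\mathcal K=0.1$ for all sufficiently large $N$.

We use the blockade Hamiltonian of Ref. [8], obtained by alternating between two displaced frames as in Ref. [9]. The additional observation is that, with the blockade placed at level $N$, this Hamiltonian contracts a geometric photon distribution onto $|N\rangle$ at the rate $2\mathcal KN$. The contraction can begin from a distribution of width of order $\sqrt N$. Such a state is a displaced copy of a wave packet that does not depend on $N$, and squeezing allows this packet to be prepared quickly.

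The loss error stays finite because a known coherent amplitude decays without causing decoherence. Only the spread of the field matters. The variance of the field is of order $N$ only during a final interval of order $1/\mathcal KN$. Appendix B gives the proof.

To state the converse, we say that a protocol has *photon budget* $B$ if the probability of finding more than $B$ photons never exceeds $1/3$.

**Theorem 3.** *Let $B\ge N\ge10$. Every protocol with photon budget $B$ and $F\ge3/4$ satisfies*

$$T\ge\frac{\ln(1+N/10)}{800\,\mathcal KB},\qquad 1-F\ge c\,\min\Big\{1,\frac{\gamma N}{\mathcal KB}\Big\}, \tag{4}$$

*where $c>0$ is an absolute constant. The number of pulses is unrestricted.*

For $B=6N$, these bounds match the time and the loss term of Eq. (3) up to factors independent of $N$. They vanish as $B\to\infty$, in agreement with Ref. [9]. The logarithm arises because fluctuations grow at most exponentially, as in the related speed limits for spin squeezing [15]. The proof is in Appendix C.

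## IV. Summary

Five Kerr–displacement iterations approximate every pure state of a mode. With $O(N)$ photons, the shortest time in which $|N\rangle$ can be prepared with a fixed high fidelity is of order $\ln N/\mathcal KN$. For weak loss and large $N$, the least infidelity is of order $\gamma/\mathcal K$.

These results assume instantaneous pulses and a pure Kerr nonlinearity. We have not evaluated $C$ and $N_0$, so Theorem 2 does not replace the optimized sequences of Refs. [4,5] at a given moderate $N$. It remains open whether three or four iterations suffice in Theorem 1, and whether Eq. (3) can be reached with far fewer pulses.

## Appendix A: Calculation of the state after five iterations

We write $x=(a+a^\dagger)/\sqrt2$ and $p=(a-a^\dagger)/(i\sqrt2)$, and we drop global phases. Let $q$ be an odd prime and $\omega=e^{2\pi i/q}$. The basis vectors $e_j$ of $\mathbb C^q$ are labelled by $|j|\le(q-1)/2$, with addition modulo $q$. The discrete Fourier transform is $\mathsf F_{lj}=q^{-1/2}\omega^{-lj}$, and $\mathsf u=\mathsf Fe_0$ is the uniform vector.

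### 1. The ancilla

**Lemma 1.** *Fix $q$, a real $s$, complex numbers $b_1,\dots,b_4,\zeta$, and diagonal unitaries $\Lambda_1,\dots,\Lambda_4$ on $\mathbb C^q$. Put $\eta=e^{-isx^2}|0\rangle$ and*

$$C_k=\Lambda_k\sum_j e_je_j^\dagger\otimes D(b_k\omega^{-j}),\qquad \Xi=\mathsf FC_4\mathsf FC_3\mathsf FC_2\mathsf FC_1\mathsf F\,(e_0\otimes\eta).$$

*For every $\psi$, there is a sequence of five-step protocols with $\sum_k\chi_k\to5\pi/q$ and $|\langle\psi|\Psi^{(5)}\rangle|\to|\langle e_0\otimes D(\zeta)\psi|\Xi\rangle|$.*

*Proof.* Take $\alpha=A>0$ and define the linear map

$$V(e_j\otimes f)=R(2\pi j/q)D(A)f .$$

Its norm is at most $\sqrt q$.

*Kerr steps.* Let $h=(q+1)/2$, the inverse of 2 modulo $q$. Since $n(n-1)$ is even, $U(\pi/q)$ equals $W=\omega^{-hn^2}$ up to a rotation. Completing the square in a Gauss sum gives, up to a phase,

$$W=q^{-1/2}\sum_k\omega^{hk^2}R(2\pi k/q).$$

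Using $h(l-j)^2\equiv hl^2-lj+hj^2 \pmod q$, we obtain

$$WV=V\,Z\mathsf FZ,\qquad Z=\mathrm{diag}(\omega^{hj^2}). \tag{A1}$$

In the first step we add $s/2A^2$ to $\chi_1$. Up to a rotation, this inserts the factor $e^{-is(n-A^2)^2/2A^2}$, and

$$e^{-is(n-A^2)^2/2A^2}|A\rangle=D(A)\,e^{-is(x+n/\sqrt2A)^2}|0\rangle=D(A)\eta+O(1/A).$$

*Pulses.* The commutation rule for displacements gives the exact identity

$$D(\beta)V(e_j\otimes f)=e^{2iA\,\mathrm{Im}(\beta\omega^{-j})}\,V\big(e_j\otimes D(\beta\omega^{-j})f\big). \tag{A2}$$

Set $\beta=b_k+te^{i\varphi}/A$ with $t$ real. The phase of copy $j$ is then $2A\,\mathrm{Im}(b_k\omega^{-j})+tc_j$, where $c_j=2\,\mathrm{Im}(e^{i\varphi}\omega^{-j})$.

Because $q$ is prime, any $q-1$ of the numbers $\omega^{-j}$ are linearly independent over $\mathbb Q$. Each nontrivial rational relation among the corresponding $c_j$ therefore holds for only finitely many $\varphi\in[0,2\pi)$. We choose $\varphi$ outside this countable set.

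By Kronecker's theorem [16], the line formed by these $q-1$ numbers $tc_j$ is dense modulo $2\pi$. By compactness, a finite segment $|t|\le t_0$ already comes within any prescribed tolerance of every point of the torus. The bound $t_0$ does not depend on $A$.

The $q$ phases in Eq. (A2) sum to zero. The desired phases can be made to sum to zero by removing a global phase. Matching $q-1$ of them therefore matches the last one as well. Thus the pulse realizes any diagonal unitary to the prescribed tolerance, while $|\beta-b_k|\le t_0/A$. We choose this unitary to be $Z^{-1}\Lambda_kZ^{-1}$. The two outermost factors $Z$ act only on $e_0$ and have no effect.

*Last pulse.* Take $\beta_5=-A-\zeta$. For $j\ne0$, the operator $D(-A)R(2\pi j/q)D(A)$ is a rotation combined with a displacement of size $A|\omega^j-1|$. It tends weakly to zero as $A\to\infty$, so only the component $j=0$ contributes to the overlap. Letting $A\to\infty$ and then sending the tolerance to zero proves the lemma. ∎

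### 2. Phase patterns

Put $\lambda=\sqrt{2\pi/q}$ and $L=2\pi/\lambda$. For a Schwartz function $f(y)$, whose values may be numbers or states of the mode, define

$$Sf=\lambda^{1/2}\sum_je_j\otimes f(\lambda j).$$

As $q\to\infty$, convergence of Riemann sums gives $\|Sf\|\to\|f\|$. Let $\hat f(k)=(2\pi)^{-1/2}\int f(y)e^{-iky}dy$. Poisson summation gives

$$(\mathsf FSf)_l=\lambda^{1/2}\sum_{m\in\mathbb Z}\hat f(\lambda l+mL), \tag{A3}$$

apart from the tails of $f$ beyond $|y|=L/2$. Hence $\|\mathsf FSf-S\hat f\|\to0$.

**Lemma 2.** *For a normalized scalar Schwartz function $f$, there are diagonal unitaries $\Lambda,\Lambda'$, depending on $q$, such that $\|\Lambda'\mathsf F\Lambda Sf-\mathsf u\|\to0$. The same holds with $\mathsf F^{-1}$ in place of $\mathsf F$.*

*Proof.* Since $\|S(f-f_1)\|\to\|f-f_1\|$, we may assume that $f$ has compact support. Fix $\delta>0$, and choose a real function $\Theta$ with

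$$\Theta''=\frac{|f|^2+\delta\pi^{-1/2}e^{-y^2}}{1+2\delta},\qquad \Theta'(\pm\infty)=\pm\frac{1+\delta}{2(1+2\delta)}.$$

Let $g=fe^{iL\Theta}$, so that $Sg=\Lambda Sf$ for a diagonal unitary $\Lambda$. The integral defining $\hat g(Lw)$ has the phase $L[\Theta(y)-wy]$, which has at most one stationary point, and that point is nondegenerate. The stationary phase theorem [17] gives, uniformly for $|w|\le1/2$,

$$|\hat g(Lw)|\le L^{-1/2}\Big[\sup_y\frac{|f|}{\sqrt{\Theta''}}+O(L^{-1})\Big]\le L^{-1/2}\big[\sqrt{1+2\delta}+o(1)\big].$$

For $|w|\ge1/2$ there is no stationary point. Two integrations by parts give $|\hat g(Lw)|=O((Lw)^{-2})$.

By Eq. (A3) and $\lambda/L=1/q$, the vector $v=\mathsf FSg$ obeys $\|v\|_\infty\le q^{-1/2}[\sqrt{1+2\delta}+o(1)]$. Also $\|v\|_2\to1$. Choose $\Lambda'$ to make all its entries nonnegative. Then

$$\langle\mathsf u|\Lambda'v\rangle=\frac{\|v\|_1}{\sqrt q}\ge\frac{\|v\|_2^2}{\sqrt q\,\|v\|_\infty}\ge\frac{1-o(1)}{\sqrt{1+2\delta}}.$$

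Since $\delta$ is arbitrary, the first claim follows. The second follows by complex conjugation. ∎

### 3. Proof of Theorem 1

We may assume that $\psi$ is a finite superposition of Fock states. Define the quadrature $X=(p+2sx)/\sqrt{1+4s^2}$, and let $P$ be its conjugate. We write states of the mode as functions of $X$. The Gaussian $\eta$ has $\langle X^2\rangle=\sigma^2=1/(2+8s^2)$, which is small for large $s$.

For $b=ic/\lambda$ and $y=\lambda j$, we have

$$b(\omega^{-j}-1)=cy+O(\lambda y^2).$$

The displacement $D(b\omega^{-j})$ is the product of $D(b)$, $D(b(\omega^{-j}-1))$ and a phase that depends on $j$. The factor $D(b)$ commutes with $\mathsf F$. It also commutes with later pulses up to phases that depend on $j$. All these phases can be absorbed in the $\Lambda_k$.

We take $b_1=b_4=0$ and move the factors $D(b_2)$ and $D(b_3)$ to the end, where they give $D(\zeta)$ with $\zeta=b_2+b_3$. What remains of each coupling acts on a sampled Schwartz function as $D(cy)$, with error $O(\lambda)$. We choose $c$ so that $D(cy)=e^{-iyP}$ in step 2 and $D(cy)=e^{iyX}$ in step 3.

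We now follow the state, with errors that vanish as $q\to\infty$.

1. The first Fourier transform gives $\mathsf u\otimes\eta$.
2. By Lemma 2 read backwards, $\Lambda_1$, the second Fourier transform and $\Lambda_2$ produce $S[\psi(y)\eta(X)]$. The first coupling turns this into $S[\psi(y)\eta(X-y)]$.
3. We replace this state by $S[\psi(X)\eta(X-y)]$. The squared error tends to
$$\int|\eta(w)|^2\,\|\psi(\cdot-w)-\psi\|^2dw\le\sigma^2\|P\psi\|^2\le\sigma^2\big(2\langle n\rangle_\psi+1\big). \tag{A4}$$
4. The third Fourier transform gives $S[\psi(X)e^{-iyX}\hat\eta(-y)]$. The second coupling cancels the exponential and leaves the product state $S[\hat\eta(-y)]\otimes\psi$.
5. By Lemma 2, $\Lambda_3$, the fourth Fourier transform and $\Lambda_4$ turn the first factor into $\mathsf u$. The fifth Fourier transform maps $\mathsf u$ to $e_0$.

Choosing first $s$ and then $q$ large makes $\Xi$ arbitrarily close to $e_0\otimes D(\zeta)\psi$, and makes $5\pi/q$ arbitrarily small. Lemma 1 completes the proof. ∎

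## Appendix B: Calculation of the fidelity in a lossy cavity

We set $\mathcal K=1$. The symbol $o(1)$ refers to $N\to\infty$, uniformly in $\gamma\le1$.

### 1. Averaged Hamiltonians

In the frame displaced by $\nu$, the operator $a$ is replaced by $a+\nu$. For any constant $z$, the dissipator $\mathcal D[a+\nu]$ equals $\mathcal D[a-z]$ plus a Hamiltonian term linear in $a$ and $a^\dagger$. We include this term in the Hamiltonian $H_\nu$ of the frame.

A *cycle* spends a time $\tau/2$ in each of two frames $\nu_\pm$. It then applies $e^{-i\tau G}$, where $G$ is a real combination of $n$, $x$ and $p$. This last operation is a rotation and a displacement, so a cycle costs two pulses.

Put $\mu=(\nu_++\nu_-)/2$ and $\kappa=(\nu_+^2+\nu_-^2)/2$. Up to a constant, the average $\bar H=(H_{\nu_+}+H_{\nu_-})/2+G$ is

$$\bar H=a^{\dagger2}a^2+\Delta n+\big(2\mu a^{\dagger2}a+\kappa a^{\dagger2}+fa^\dagger+\text{h.c.}\big), \tag{B1}$$

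where $\Delta$ and $f$ can be set freely through $G$. We use two choices of frames:

- $\nu_\pm=\pm\sqrt\kappa$ with $|\kappa|=N$, which gives $\mu=0$;
- $\nu_\pm=\mu(1\pm i)$ with $|\mu|=\sqrt N$, which gives $\kappa=0$.

In both cases $|\nu_\pm|\le\sqrt{2N}$. We always have $\Delta=O(N)$, $f=O(N^{3/2})$ and $|z|\le\sqrt N$.

Consider a bounded number of time segments, each with constant $\bar H$ and $z$, of total duration $T=O(\ln N/N)$. Let $\psi(t)$ be a piecewise smooth reference curve that starts at the initial state and satisfies

$$\|\psi\|=1+o(1),\qquad \|(n+N)^4\psi\|+\|(n+N)^2\dot\psi\|=O(N^4). \tag{B2}$$

Rotations and displacements between segments are applied to both the actual state and $\psi$. Define

$$\mathcal E=\int\|\dot\psi+i\bar H\psi\|\,dt+(\text{total size of any other jumps of }\psi),\qquad \Gamma=\gamma\int\|(a-z)\psi\|^2dt.$$

**Lemma 3.** *With $O(N^2\ln^3N)$ pulses, the state $\rho$ in the displaced frame satisfies, at all times,*

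$$1-\langle\psi|\rho|\psi\rangle\le\Gamma+4\mathcal E+o(1).$$

*Proof.* Divide each segment into cycles of length $\tau$ of order $N^{-3}\ln^{-2}N$. We use an auxiliary clock on which a cycle consists of three equal parts. Their Hamiltonians $H(t)$ are $\frac32H_{\nu_+}$, $\frac32H_{\nu_-}$ and $3G$, and their loss rates $\gamma(t)$ are $\frac32\gamma$, $\frac32\gamma$ and $0$. This reproduces the cycle exactly.

Let $Y(t)=\int_0^t(H-\bar H)\,dt'$, which vanishes at the end of each cycle, and put $\xi=(1-iY)\psi$. Then

$$\dot\xi+iH\xi=(\dot\psi+i\bar H\psi)-iY\dot\psi+HY\psi.$$

A term of degree $d$ in $H$ or $Y/\tau$ has a coefficient $O(N^{2-d/2})$. By Eq. (B2), the last two terms have norm $O(\tau N^4)$, and their time integral is $O(1/\ln N)$. With $c=a-z$, the same bounds give $\|\xi-\psi\|=o(1)$ and $\int\gamma(t)\|c\xi\|^2dt=\Gamma+o(1)$.

Let $\phi$ be the no-jump solution, $\dot\phi=-iH\phi-\frac12\gamma(t)c^\dagger c\,\phi$. The jump terms of the master equation are positive, so $\rho\ge|\phi\rangle\langle\phi|$. Moreover,

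$$w:=\int_0^t\gamma(t')\|c\phi\|^2dt'=1-\|\phi\|^2,\qquad \frac{d}{dt}\langle\xi|\phi\rangle=\langle\dot\xi+iH\xi|\phi\rangle-\frac{\gamma(t)}2\langle c\xi|c\phi\rangle.$$

Put $e=1-\mathrm{Re}\langle\xi|\phi\rangle$. Integrating the second equation gives

$$e\le\mathcal E+(\Gamma+w)/4+o(1).$$

We also have $w\le1-|\langle\xi|\phi\rangle|^2+o(1)\le2e+o(1)$. Hence $2e\le\Gamma+4\mathcal E+o(1)$. The lemma follows from $1-\langle\psi|\rho|\psi\rangle\le2e+o(1)$. ∎

### 2. Preparing a fixed wave packet

We need the fact that Gaussian gates and cubic gates $e^{isx^3}$ bring the vacuum arbitrarily close to any state [6]. It follows from Theorem 1, as we now show.

By a conjugation used in small-time control [18],

$$e^{-iwx^3}e^{-isp^2/w^2}e^{iwx^3}=e^{-is(3x^2+p/w)^2}\longrightarrow e^{-9isx^4}\qquad(w\to\infty).$$

The convergence is strong, because the generators converge on the common core $C_c^\infty$ [19]. The quadratures $x_\theta=x\cos\theta+p\sin\theta$ satisfy

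$$x_0^4+x_{\pi/3}^4+x_{2\pi/3}^4=\tfrac92\big(n^2+n+\tfrac12\big).$$

The Trotter product formula [19] therefore places $U(\chi)$ in the strong closure of the group generated by these gates. Theorem 1 then gives the claim.

Fix a small $\delta>0$ and the normalized wave function

$$g_\delta(x)=(\sqrt2/\delta)^{1/2}e^{x/(\sqrt2\delta)}\ \ (x\le0),\qquad g_\delta(x)=0\ \ (x>0).$$

Choose a finite product of rotations, displacements, squeezing operations and cubic gates that takes the vacuum to within $\delta$ of $g_\delta$. This product does not depend on $N$, and all its intermediate states are Schwartz functions. We implement its factors with $\Delta=f=z=0$.

*Squeezing.* For $\kappa=\pm iN$, the quadratic part of Eq. (B1) stretches $x$ by the factor $e^{\pm2Nt}$.

*Cubic gates.* We enhance the cubic term by squeezing, as in Ref. [20]. First stretch $x$ by $N^{1/6}$, and then take $\mu=\pm\sqrt N$. The cubic part of Eq. (B1) is $\sqrt2\mu(x^3+pxp-2x)$. In terms of the unstretched variables it reads

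$$\pm\sqrt2\,\big(Nx^3+N^{1/3}pxp-2N^{2/3}x\big).$$

The first term produces the required gate in a time $O(1/N)$. We then undo the stretch.

Let $\psi(t)$ follow these ideal squeezing and cubic evolutions. It is always a Schwartz function from a fixed bounded family, stretched by at most $O(N^{1/6})$. Thus Eq. (B2) holds and $\langle n\rangle=O(N^{1/3})$. Every omitted term, including $a^{\dagger2}a^2$, has norm $O(N^{2/3})$ on $\psi$. This stage lasts $O(\ln N/N)$, so it contributes $o(1)$ to both $\mathcal E$ and $\Gamma$.

### 3. Contraction onto the Fock state

Define the truncated geometric states

$$\psi_u=\sum_{m=0}^Nc_m|N-m\rangle,\qquad c_m=\frac{\tanh^mu}{\cosh u},\qquad 0\le u\le u_0,$$

where $\sinh^2u_0=\delta\sqrt N$. Without the truncation, these are $SU(1,1)$ coherent states [21] with mean $\langle m\rangle=\sinh^2u$. The omitted weight is exponentially small in $\sqrt N$, and $\psi_0=|N\rangle$.

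*Matching.* We claim that $\|D(\sqrt N)g_\delta-\psi_{u_0}\|\to0$. For a wave function $g$, put

$$Jg=(2N)^{-1/4}\sum_{k\ge0}g\big((k-N)/\sqrt{2N}\big)|k\rangle.$$

If $g$ is a coherent state of real amplitude, the local limit theorem for the Poisson distribution gives $\|D(\sqrt N)g-Jg\|\to0$. Finite combinations $g$ of such states are dense, and $\|J(g_\delta-g)\|\to\|g_\delta-g\|$ by Riemann sums. The same limit therefore holds for $g_\delta$.

With $\ell=\delta\sqrt N$, the coefficients of $Jg_\delta$ are $\ell^{-1/2}e^{-m/2\ell}$. Those of $\psi_{u_0}$ are $(\ell+1)^{-1/2}(1+1/\ell)^{-m/2}$. Their difference tends to zero in norm, which proves the claim.

We therefore displace by $\sqrt N$ and let the reference curve jump to $\psi_{u_0}$. This adds at most $\delta+o(1)$ to $\mathcal E$.

*Evolution.* Take $\mu=-i\sqrt N$, $\Delta=1-2N$ and $f=-2\mu N$. Up to a constant in $\bar H$,

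$$-i\bar H=-i(n-N)^2+2\sqrt N\,\big[a^\dagger(N-n)-(N-n)a\big]. \tag{B3}$$

This operator preserves the span of $|0\rangle,\dots,|N\rangle$. Let $u$ decrease from $u_0$ to $0$ at the rate $2N$, which takes a time $O(\ln N/N)$. Direct differentiation and Eq. (B3) give, for $0\le m\le N$,

$$\dot c_m=2N\big[(m+1)c_{m+1}-mc_{m-1}\big],$$

$$(-i\bar H\psi_u)_m=-im^2c_m+2\sqrt N\big[(m+1)\sqrt{N-m}\,c_{m+1}-m\sqrt{N-m+1}\,c_{m-1}\big].$$

Since $0\le N-\sqrt{N(N-m)}\le m$, the difference of these two expressions has modulus at most

$$m^2c_m+2m(m+1)c_{m+1}+2m(m-1)c_{m-1}.$$

The fourth moment of the geometric distribution bounds the norm of this vector by $C_1\cosh^4u$, with $C_1$ absolute. The contribution to $\mathcal E$ is at most

$$\frac{C_1}{2N}\int_0^{u_0}\cosh^4u\,du\le C_2\delta^2+o(1),$$

with $C_2$ absolute. Equation (B2) holds because the support lies in $n\le N$ and $\|\dot\psi\|=O(N^{3/2})$.

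*Loss.* Take $z=\sqrt N$. Using $\sqrt{N(N-m)}\ge N-m$ and $c_{m+1}=c_m\tanh u$, we find

$$\|(a-\sqrt N)\psi_u\|^2\le2N-2\sum_{m=0}^\infty(N-m)c_mc_{m+1}\le2N(1-\tanh u)+2\sinh^2u.$$

Therefore

$$\Gamma\le\gamma\int_0^\infty(1-\tanh u)\,du+o(1)=\gamma\ln2+o(1).$$

Lemma 3 now gives

$$1-F\le\gamma\ln2+4(\delta+C_2\delta^2)+o(1).$$

The last pulse returns to the undisplaced frame. Choosing $\delta$ small and then $N$ large proves Eq. (3).

*Photon number.* At all times, the reference state lies within $o(1)$ of a unit vector $v$ supported on $n\le N$. For $|\nu|\le\sqrt{2N}$,

$$\|a^kD(\nu)v\|=\|(a+\nu)^kv\|\le\big[(1+\sqrt2)\sqrt N\big]^k.$$

The probability of more than $6N$ photons in $D(\nu)v$ is thus at most $[(1+\sqrt2)^2N/(6N-k)]^k$. This tends to zero for $k=\lfloor\sqrt N\rfloor$, because $(1+\sqrt2)^2<6$. Lemma 3 holds at all times, so the probability in the actual state is at most $\Gamma+4\mathcal E+o(1)$. This completes the proof of Theorem 2. ∎

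## Appendix C: Calculation of the lower bounds

We again set $\mathcal K=1$, and now write $L=N/10\ge1$. For complex $z$, put $b=a-z$ and $k=b^\dagger b$. Let $Q_z$ be the projector onto $k\le L$.

### 1. Localized states

We first show that

$$\langle Q_z\rangle\ge0.9\quad\Longrightarrow\quad |z|\le3\sqrt B\ \text{ and }\ \langle N|\rho|N\rangle<3/4. \tag{C1}$$

We use the inequality $\langle\Pi\rangle+\langle Q\rangle\le1+\|\Pi Q\|$, valid for any two projectors.

Let $\Pi$ project onto $n\le B$. The photon budget gives $\|\Pi Q_z\|\ge0.9+2/3-1>1/2$. On the other hand, $z\Pi Q_z=\Pi aQ_z-\Pi bQ_z$ gives

$$|z|\,\|\Pi Q_z\|\le\sqrt{B+1}+\sqrt L.$$

Together these imply $|z|\le3\sqrt B$.

In the state $|N\rangle$, the operator $k$ has mean $N+|z|^2$ and variance $(2N+1)|z|^2$. Since $(N-L+|z|^2)^2\ge4(N-L)|z|^2$, the one-sided Chebyshev inequality gives

$$\langle N|Q_z|N\rangle\le\frac{2N+1}{2N+1+3.6N}<0.4.$$

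Taking $\Pi=|N\rangle\langle N|$ yields $\langle N|\rho|N\rangle\le0.1+\sqrt{0.4}<3/4$. This proves Eq. (C1).

### 2. Time

Let $z(t)$ obey $\dot z=-2i|z|^2z-\gamma z/2$ between pulses, and let it jump by $\beta$ at a pulse $D(\beta)$. In the frame that follows $z$, the pulses have no effect. The dissipator is $\gamma\mathcal D[b]$, and the Hamiltonian is

$$b^{\dagger2}b^2+4|z|^2b^\dagger b+\big(2zb^{\dagger2}b+z^2b^{\dagger2}+\text{h.c.}\big).$$

For $k_0\ge1$, consider the bounded observable

$$g(k)=\ln\big[1+\min(k,L)/k_0\big].$$

The dissipator cannot increase $\langle g\rangle$. The commutators of $g$ with the off-diagonal terms are weighted shifts, with norms

$$\|[g,b^{\dagger2}b]\|\le\sup_{k<L}\frac{k}{\sqrt{k+1}}\le\sqrt L,\qquad \|[g,b^{\dagger2}]\|\le\sup_k\sqrt{(k+1)(k+2)}\,\ln\frac{k+3}{k+1}\le2.$$

Hence $d\langle g\rangle/dt\le4|z|\sqrt L+4|z|^2$.

As long as $\langle g\rangle\le g(L)/10$, Markov's inequality gives $\langle Q_z\rangle\ge0.9$. By Eq. (C1), the growth rate is then at most $40B$ and the fidelity is below $3/4$. We conclude that

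$$\langle g\rangle\le\frac{g(L)}{20}\ \text{ at time }t\text{ for some }z\quad\Longrightarrow\quad T>t+\frac{g(L)}{800B}. \tag{C2}$$

Taking $t=0$, $z=\alpha$ and $k_0=1$ proves the first bound in Eq. (4).

### 3. Loss

Now take $k_0=L$, so that $g(L)=\ln2$ and $g\le k/L$. Put $\tau_0=\ln2/(800B)$, which is at most $T$ by the bound just proved. By Eq. (C2), we have $\langle g\rangle>(\ln2)/20$ for every $z$ throughout the interval $[T-\tau_0,T]$.

The purity $\mathcal P=\mathrm{Tr}\rho^2$ is unchanged by the pulses. Between pulses, Eq. (2) gives

$$\dot{\mathcal P}=-\gamma\big(\|[a,\rho]\|_{\rm HS}^2-\mathcal P\big),$$

where HS denotes the Hilbert–Schmidt norm.

Suppose that $\mathcal P\ge0.99$ at some time in this interval. Then $\rho$ has an eigenvector $\phi$ with eigenvalue $p_1\ge0.99$. Take $z=\langle a\rangle_\phi$ and $v=\langle k\rangle_\phi$. From

$$(\ln2)/20<\langle g\rangle\le v/L+0.01\ln2$$

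we obtain $v\ge0.027L$. In the eigenbasis of $\rho$, with eigenvalues $p_i$, we keep only the first row and the first column of $a$:

$$\|[a,\rho]\|_{\rm HS}^2=\sum_{i,j}(p_i-p_j)^2|a_{ij}|^2\ge0.98^2(2v+1).$$

It follows that $\dot{\mathcal P}\le-\gamma L/100$ whenever $\mathcal P\ge0.99$ in the interval. Therefore

$$\mathcal P(T)\le\max\{0.99,\ 1-\gamma L\tau_0/100\}.$$

Since $F^2\le\mathcal P(T)$, we have $1-F\ge[1-\mathcal P(T)]/2$. This gives the second bound in Eq. (4). ∎
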